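\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\M{\mathbb M}
\def\G{\mathbf G}
\def\B{\mathbf B}
\def\F{\mathbf F}
\def\tr{\operatorname{trace}}

\begin{document}

\noindent{\Large\bf It\^o equations with Sobolev diffusion and locally integrable drift: a short proof through the Dirichlet problem on balls}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Abstract.} We give a short proof of the main theorem of Lee, Stannat and Trutnau on non-degenerate It\^o equations with dispersion in $H^{1,p}_{loc}$ and drift in $L^p_{loc}$, $p>d$. The theorem covers strong well-posedness, H\"older estimates for the semigroup and resolvent, irreducibility, Krylov-type estimates, moment inequalities, recurrence, transience and ergodicity. The Green operator of a ball yields the solution and its uniqueness. The parabolic Harnack inequality, read as an inequality between transition kernels, yields its properties. Generalized Dirichlet forms and capacities are not needed, and no uniqueness theorem for singular equations is quoted.}

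\section{Introduction}

This paper is about the stochastic differential equation
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\G(X_s)\,ds,\qquad 0\le t<\zeta,\quad x\in\R^d,
\end{equation}
with a $d$-dimensional Brownian motion $W$ and lifetime $\zeta$, and about the operator
$$
Lf=L^Af+\langle\G,\nabla f\rangle,\qquad L^Af=\frac12\sum_{i,j=1}^da_{ij}\partial_{ij}f,\qquad A=(a_{ij})=\sigma\sigma^T.
$$
We work throughout under the following assumption of \cite{LST}.
\begin{itemize}
\item[{\bf (c)}] $2\le d<p<\infty$, the $d\times d$ matrix $\sigma$ has entries in $H^{1,p}_{loc}(\R^d)\cap C(\R^d)$, $A$ is uniformly elliptic on every ball, and $\G\in L^p_{loc}(\R^d,\R^d)$.
\end{itemize}
Well-posedness up to $\zeta$ is due to Krylov and R\"ockner \cite{KR} for $\sigma=id$ and to Zhang \cite{Zh} in general. Lee, Stannat and Trutnau \cite[Theorem 3.52]{LST}, building on \cite{LT}, showed that the solution also has the regularity and the long time behavior familiar from Lipschitz coefficients.

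Their proof starts from a semigroup on a weighted $L^1$-space. Generalized Dirichlet forms and strict capacities give a process for almost every starting point. A second construction extends it to all starting points, and a martingale representation identifies it as a weak solution. Pathwise uniqueness is then taken from \cite{Zh}, and the long time behavior rests on \cite{GT}, \cite{BRS} and Doob's theorem. We solve the equation first and identify the semigroup afterwards. This removes both constructions, and the arguments that remain are short enough to be given in full.

\subsection{Methods and results}

\subsection*{I. The setting}
Put $q=pd/(p+d)$, so that $1/q=1/p+1/d$ and $d/2<q<p/2$. Let $\mu=\rho\,dx$ be any measure with
\begin{equation}\label{mu}
0<\rho\in H^{1,p}_{loc}(\R^d)\cap C(\R^d),\qquad \int Lf\,d\mu=0\quad\text{for all }f\in C_0^\infty(\R^d).
\end{equation}
This measure is part of the data of the theorem. One always exists \cite[Theorem 1]{BRS}. Set
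$$
\beta=\tfrac12\nabla A+\frac{A\nabla\rho}{2\rho},\qquad \B=\G-\beta .
$$
Both fields belong to $L^p_{loc}$.

We recall how the process $\M$ of \cite{LST} is specified. For a ball $V$, let $L^{0,V}$ be the generator in $L^2(V,\mu)$ of the form $\frac12\int\langle A\nabla u,\nabla v\rangle d\mu$ on $H^{1,2}_0(V)$. Let $\overline L^V$ be the closure in $L^1(V,\mu)$ of $L^{0,V}+\langle\B,\nabla\rangle$ on the bounded elements of $D(L^{0,V})$. Then $(T_t)$ is the $C_0$-semigroup on $L^1(\mu)$ with resolvent $\lim_n(\alpha-\overline L^{B_n})^{-1}$, and $\M$ is the Markov process whose transition function is the continuous version of $(T_t)$. The dual semigroup $(T_t')$ is obtained with the drift $2\beta-\G$. These definitions are all that we take from \cite{LST}.

A process $X$ {\it solves \eqref{sde} up to a stopping time $\tau$} if $X_{\cdot\wedge\tau}$ is continuous, adapted and $\R^d$-valued, $\int_0^{t\wedge\tau}\|\G(X_s)\|ds<\infty$, and the equation holds at $t\wedge\tau$ for all $t$. It is a {\it solution} if it solves \eqref{sde} up to each exit time $\tau_n=\inf\{t\ge0:X_t\notin B_n\}$ and equals the point at infinity $\Delta$ from $\zeta=\lim_n\tau_n$ on. For the solution constructed below we write
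$$
P_tf(x)=\E_x[f(X_t)],\qquad R_\alpha f=\int_0^\infty e^{-\alpha t}P_tf\,dt,\qquad R=R_0 .
$$
A {\it Lyapunov function} is a function $0\le\varphi\in C^2(\R^d)$ with $\varphi(x)\to\infty$ as $\|x\|\to\infty$.

\subsection*{II. The main theorem}
\begin{theorem}\label{main}
Assume {\bf (c)} and \eqref{mu}.
\begin{itemize}
\item[(i)] {\rm(Well-posedness.)} There is a Borel map $h$ such that $h(x,W)$ is a strong solution of \eqref{sde} for every $x$ and every Brownian motion $W$. Every solution driven by $W$ and starting at $x$ equals $h(x,W)$ a.s. These solutions form a strong Markov process with continuous paths in $\R^d_\Delta$ and with the same laws as $\M$. In particular, if $\M$ is non-explosive, then $\M$ is a weak solution, and strong existence, pathwise uniqueness and uniqueness in law hold on $[0,\infty)$.

\item[(ii)] {\rm(Regularity.)} $P_t$ and $\alpha R_\alpha$ are contractions of $L^s(\mu)$, $1\le s\le\infty$, and $P_t$ is a version of $T_t$. Let $U,V$ be bounded open sets with $\overline U\subset V$, and let $0<t_0<t_1<t_2<t_3$. There are $C$ and $\gamma\in(0,1)$ such that, for all $0\le f\in L^s(\mu)$,
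\begin{equation}\label{regP}
\|P_\cdot f\|_{C^{\gamma;\gamma/2}(\overline U\times[t_1,t_2])}\le C\|P_\cdot f\|_{L^1(V\times(t_0,t_3),\mu\otimes dt)}.
\end{equation}
If $U,V$ are balls and $\alpha>0$, there are $C,\gamma$ such that, for all $0\le g\in L^r(\mu)$, $q\le r\le\infty$,
\begin{equation}\label{regR}
\|R_\alpha g\|_{C^{0,\gamma}(\overline U)}\le C\big(\|g\|_{L^q(V,\mu)}+\|R_\alpha g\|_{L^1(V,\mu)}\big).
\end{equation}

\item[(iii)] {\rm(Irreducibility.)} Each $P_t(x,\cdot)$, $t>0$, is equivalent to $\mu$. If $P_t1_E(x)=1$ for one pair $(x,t)$ with $t>0$, then this holds for all such pairs. If $P_t1_E=0$ a.e.\ outside $E$, then $E$ or its complement is null.

\item[(iv)] {\rm(Krylov-type estimate.)} For every ball $B$ and $q\le r\le\infty$,
$$
\sup_{x\in\overline B}\E_x\int_0^t|f|(X_s)\,ds\le e^tc_{B,r}\|f\|_{L^r(\mu)}.
$$
If $f\in L^q_{loc}$, then $\int_0^t|f|(X_s)ds<\infty$ a.s.\ on $\{t<\zeta\}$.

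\item[(v)] {\rm(Moments.)} Let $M>0$ and $0\le k\in L^q(\mu)$. Each of the following conditions implies $\zeta=\infty$ a.s.\ and the bound stated with it.
\begin{itemize}
\item[(a)] $L\varphi\le M\varphi+k$ a.e.\ for a Lyapunov function $\varphi$. Then $P_t\varphi\le e^{Mt}(\varphi+R_Mk)$.
\item[(b)] $\tr A+\|\G\|^m\le k+M(1+\|x\|^m)$ a.e., where $m\in\{1,2\}$. Then, for each $T$, $\E_x\sup_{s\le T}\|X_s\|^m$ is locally bounded in $x$.
\end{itemize}

\item[(vi)] {\rm(Recurrence and transience.)} All $\tau_n$ are a.s.\ finite, and exactly one of the following holds.
\begin{itemize}
\item[{\bf(R)}] $Rf\equiv\infty$ for every Borel $f\ge0$ that is not a.e.\ zero. Then $\zeta=\infty$ a.s., $\mu$ is invariant, and from every starting point $X$ a.s.\ visits each nonempty open set at arbitrarily large times.
\item[{\bf(T)}] $R1_K$ is bounded for every compact $K$. Then $Rg$ is bounded for some strictly positive $g\in L^1(\mu)$, $X_t\to\Delta$ a.s.\ as $t\uparrow\zeta$, and $P_tf\to0$ pointwise as $t\to\infty$ for bounded Borel $f$ vanishing at infinity.
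\end{itemize}
Case {\bf(R)} holds if $L\varphi\le0$ a.e.\ outside a ball for a Lyapunov function $\varphi$. It holds for both $(T_t)$ and $(T_t')$ if $a_n\to\infty$ and $\ln(v_2(n)\vee1)/a_n\to0$, where
$$
v_1(r)=\int_{B_r}\frac{\langle Ax,x\rangle}{\|x\|^2}d\mu,\quad v_2(r)=\int_{B_r}|\langle\B,x\rangle|\,d\mu,\quad a_n=\int_1^n\frac{r\,dr}{v_1(r)+v_2(r)}.
$$

\item[(vii)] {\rm(Ergodicity.)} Suppose that there is a finite nonzero invariant measure. Then {\bf(R)} holds, $\mu$ is finite and invariant, and every $\sigma$-finite sub-invariant measure is a multiple of $\pi=\mu/\mu(\R^d)$. As $t\to\infty$, $P_t1_E(x)\to\pi(E)$ for all $x$ and Borel $E$, and $P_tf\to\pi(f)$ in $L^s(\mu)$ for $f\in L^s(\mu)$, $1\le s<\infty$. If $\mu(E)>0$ and $t_n\to\infty$, then $X_{t_n}\in E$ infinitely often, $\P_x$-a.s.\ for every $x$.

A finite nonzero invariant measure exists if $L\varphi\le-c<0$ a.e.\ outside a ball for a Lyapunov function $\varphi$ and a constant $c$.
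\end{itemize}
\end{theorem}

Theorem 3.52 of \cite{LST} assumes non-explosion and incorporates a list of earlier statements by reference. The table locates them in Theorem \ref{main}. Remarks \ref{rem:mom} and \ref{rem:explicit} recover their explicit forms.

\begin{center}
\begin{tabular}{ll}
Theorem \ref{main} & Statements in \cite{LST}\\ \hline
(i), (ii) & Theorems 3.52, 2.29, 2.31, Proposition 3.12\\
(iii) & Lemma 2.38, Proposition 2.39\\
(iv) & Theorem 3.14, Lemma 3.17\\
(v) & Propositions 3.25, 3.29\\
(vi) & Theorem 3.38, Lemma 3.39, Propositions 3.36, 3.40, 3.42, Corollary 3.41\\
(vii) & Theorem 3.46, Proposition 3.47, Corollary 3.48
\end{tabular}
\end{center}

\subsection*{III. The method}
The main object is the inverse $G^B_\alpha$ of $\alpha-L$ on a ball $B$ with zero boundary values. Inserted into It\^o's formula, it bounds occupation times, and this bound justifies Girsanov's theorem. Applied to $\G-\F$, where $\F$ is a smooth field close to $\G$ in $L^p(B)$, it gives coordinates on all of $B$ in which the drift is $\F$. This proves pathwise uniqueness. Finally, $G^B_\alpha$ turns the killed semigroup into a solution of $\partial_tv=Lv$. The Harnack inequality then gives one estimate on the transition kernels, Lemma \ref{lem:kernel}, from which the regularity and the long time behavior follow.

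\subsection{Organization of the paper}
Section \ref{sec:an} is analytic and Section \ref{sec:pr} is probabilistic. Each begins by stating the classical results it uses and ends with comments on the origin of its arguments. Notation is collected after Section \ref{sec:out}.

\section{The Dirichlet problem on balls}\label{sec:an}
Assumptions {\bf (c)} and \eqref{mu} are in force. We construct the Green operator of a ball and relate it to $\mu$.

\subsection{Framework and classical results}
For a ball $B$ let $D_r(B)=H^{2,r}(B)\cap H^{1,r}_0(B)$. The matrix $A$ belongs to $H^{1,p}_{loc}$ and is therefore locally H\"older continuous. We use four facts.
\begin{itemize}
\item[(A1)] $L^A:D_r(B)\to L^r(B)$ is an isomorphism for $1<r<\infty$. The preimage of a function in $C_0^\infty(B)$ lies in $C^2(\overline B)$ \cite[Theorems 9.15 and 6.14]{GiT}.
\item[(A2)] If $\alpha\ge0$, $u\in D_p(B)$ and $Lu=\alpha u$, then $u=0$. This is Aleksandrov's maximum principle, which allows drifts in $L^d$ \cite[Theorem 9.1]{GiT}.
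\item[(A3)] For $u\in H^{1,p}(B)$ there is $k\in L^p(B)$, with values in $[0,\infty]$, such that $|u(y)-u(z)|\le\|y-z\|(k(y)+k(z))$ for $y\ne z$ in $B$ \cite[Theorem 1]{Ha}.
\item[(A4)] Let $K$ be a compact subset of a ball $V$, and let $J,J'\subset(0,\infty)$ be compact intervals with $\max J<\min J'$. There are $C$ and $\gamma\in(0,1)$ such that every continuous weak solution $v\ge0$ of $\partial_tv=Lv$ in $V\times(0,\infty)$ satisfies
$$
\|v\|_{C^{\gamma;\gamma/2}(K\times J)}\le C\inf_{K\times J'}v .
$$
\end{itemize}
In (A4), $L$ is read as $\frac12\operatorname{div}(A\nabla\,\cdot)+\langle\G-\frac12\nabla A,\nabla\,\cdot\rangle$, whose first order coefficient is in $L^p(V)$. The statement combines the H\"older estimate and the Harnack inequality of Aronson and Serrin \cite[Theorems 3 and 4]{AS}. The first bounds the left side by the supremum of $v$ on a slightly larger set. The second, chained over finitely many cylinders, bounds that supremum by the right side.

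\subsection{The Green operator}
\begin{lemma}\label{lem:green}
For $\alpha\ge0$ and $r\in\{q,p\}$, the map $\alpha-L:D_r(B)\to L^r(B)$ is an isomorphism. Its inverse $G^B_\alpha$ satisfies
\begin{equation}\label{green}
\|G^B_\alpha f\|_{C^1(\overline B)}\le C\|f\|_{L^p(B)},\qquad \|G^B_\alpha f\|_{C^{0,1-d/p}(\overline B)}\le C\|f\|_{L^q(B)}.
\end{equation}
\end{lemma}
\begin{proof}
The embeddings $H^{2,p}(B)\subset C^1(\overline B)$ and $H^{2,q}(B)\subset H^{1,d}(B)$ are compact. By H\"older's inequality, $u\mapsto\alpha u-\langle\G,\nabla u\rangle$ is thus compact from $D_r(B)$ to $L^r(B)$ for both values of $r$. By (A1), $\alpha-L$ is Fredholm of index zero. For $r=p$ it is injective by (A2), hence bijective. For $r=q$ its range is closed and contains $L^p(B)$, so it is onto, hence bijective. The estimates follow from $H^{2,p}\subset C^1$ and $H^{2,q}\subset H^{1,p}\subset C^{0,1-d/p}$.
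\end{proof}

For $u\in H^{2,p}_{loc}$ we have
\begin{equation}\label{div}
Lu=\frac1{2\rho}\operatorname{div}(\rho A\nabla u)+\langle\B,\nabla u\rangle .
\end{equation}
By mollification, \eqref{mu} therefore gives
\begin{equation}\label{inv}
\int Lu\,d\mu=0,\qquad\int\langle\B,\nabla w\rangle\,d\mu=0
\end{equation}
for compactly supported $u\in H^{2,p}$ and $w\in H^{1,2}$.

\begin{lemma}\label{lem:mu}
{\rm(i)} If $0\le u\in D_p(B)$, then $\int_BLu\,d\mu\le0$.

\noindent{\rm(ii)} If $g$ is bounded and $\alpha>0$, then $(\alpha-\overline L^B)^{-1}g=G^B_\alpha g$.
\end{lemma}
\begin{proof}
(i) Let $\psi\in C^2(\R)$ be convex, with $\psi=0$ on $(-\infty,\varepsilon]$ and $\psi'=1$ on $[2\varepsilon,\infty)$. Then $\psi(u)$ has compact support in $B$, so $0=\int L\psi(u)\,d\mu\ge\int\psi'(u)Lu\,d\mu$. Let $\varepsilon\to0$ and use that $Lu=0$ a.e.\ on $\{u=0\}$.

(ii) The function $u=G^B_\alpha g$ is bounded and lies in $H^{1,2}_0(B)$, and the first term on the right of \eqref{div} lies in $L^p(B)\subset L^2(B)$. Hence $u\in D(L^{0,B})$ and $\overline L^Bu=Lu=\alpha u-g$.
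\end{proof}

\subsection{Comments and references to related literature}
Exhausting $\R^d$ by Dirichlet problems is classical. See \cite{MPW} for H\"older coefficients and \cite{St} for the $L^1$-construction used in \cite{LST}. The convexity argument in Lemma \ref{lem:mu}(i) is the one behind the dissipativity of $L$ in \cite{St,LST}. Under {\bf (c)} the Dirichlet problem has solutions with two derivatives, and these can be inserted into It\^o's formula. This is the reason why forms can be avoided.

\section{The stochastic differential equation}\label{sec:pr}
We keep {\bf (c)} and \eqref{mu} and prove Theorem \ref{main}. Besides standard stochastic calculus, including Girsanov's theorem, we use two facts.
\begin{itemize}
\item[(P1)] An equation with bounded continuous coefficients has a weak solution from every starting point (Skorokhod; see \cite[Theorem IV.2.2]{IW}).
\item[(P2)] Suppose an equation with progressively measurable path-dependent coefficients has weak existence and pathwise uniqueness for every fixed starting point. Then there is a Borel map $h$ such that $h(x,W)$ is a strong solution for each $x$, and every solution satisfies $X=h(X_0,W)$ a.s., whatever its initial law. This is the Yamada--Watanabe theorem in the form of Kallenberg \cite{Ka}.
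\end{itemize}

\subsection{Existence and uniqueness}
In the next three lemmas, $B$ is a ball, $x\in B$, and $\tau_B$ is the exit time from $B$.

\begin{lemma}\label{lem:ito}
Let $X$ solve \eqref{sde} up to a stopping time $\tau\le\tau_B$. Then It\^o's formula holds on $[0,\tau]$ for all $u\in H^{2,p}(B)$, and
\begin{equation}\label{kry}
\E\int_0^\tau|f|(X_s)\,ds\le C\|f\|_{L^q(B)}
\end{equation}
for all Borel $f$, where $C$ depends only on $B$, $p$ and the coefficients. If $\tau=\tau_B$, then
\begin{equation}\label{rep}
G^B_\alpha f(x)=\E\int_0^{\tau_B}e^{-\alpha s}f(X_s)\,ds,\qquad f\in L^p(B),\ \alpha\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Let $S_k=\tau\wedge k\wedge\inf\{t:\int_0^{t\wedge\tau}\|\G(X_s)\|ds\ge k\}$. For $f\in C_0^\infty(B)$, let $u\in C^2(\overline B)$ be the solution of $-L^Au=f$ given by (A1). It satisfies $\|u\|_{C^1}\le C\|f\|_{L^p}$. By the classical It\^o formula,
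$$
\E\int_0^{S_k}f(X_s)\,ds=u(x)-\E u(X_{S_k})+\E\int_0^{S_k}\langle\G,\nabla u\rangle(X_s)\,ds\le C(2+k)\|f\|_{L^p}.
$$
So the expected occupation measure up to $S_k$ has a density in $L^{p/(p-1)}(B)$.

Given $u\in H^{2,p}(B)$, choose $u_j\in C^2(\overline B)$ converging to $u$ in $H^{2,p}$. Then $u_j\to u$ in $C^1$ and $Lu_j\to Lu$ in $L^p$, so It\^o's formula passes to the limit on $[0,S_k]$. It holds on $[0,\tau]$ because a.s.\ $t\wedge S_k=t\wedge\tau$ for large $k$.

Now take $0\le f\in L^p(B)$ and $u=G^B_\alpha f$. The stochastic integral has a bounded integrand, so
$$
\E\int_0^{t\wedge\tau}e^{-\alpha s}f(X_s)\,ds=u(x)-\E\big[e^{-\alpha(t\wedge\tau)}u(X_{t\wedge\tau})\big].
$$
For $\alpha=0$ the right side is at most $C\|f\|_{L^q}$ by \eqref{green}. Monotone convergence gives \eqref{kry}, and in particular $\E\tau<\infty$. Letting $t\to\infty$ gives \eqref{rep}, since $u=0$ on $\partial B$.
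\end{proof}

\begin{lemma}\label{lem:uniq}
Let $X$ and $Y$ solve \eqref{sde}, with the same $x$ and $W$, up to $\tau=\tau_B(X)\wedge\tau_B(Y)$. Then $X=Y$ on $[0,\tau]$ a.s.
\end{lemma}
\begin{proof}
By \eqref{green} we can choose $\F\in C_0^\infty(\R^d,\R^d)$ so close to $\G$ in $L^p(B)$ that $u=G^B_0(\G-\F)$, defined componentwise, has Lipschitz constant at most $1/2$ on $\overline B$. Then $\Phi(y)=y+u(y)$ satisfies
$$
L\Phi=\F,\qquad\|y-z\|\le2\|\Phi(y)-\Phi(z)\|\quad(y,z\in\overline B).
$$
The matrix $\Sigma=(D\Phi)\sigma$ belongs to $H^{1,p}(B)$, since this space is an algebra. By Lemma \ref{lem:ito}, $Z=\Phi(X)-\Phi(Y)$ satisfies
$$
dZ=\big(\Sigma(X)-\Sigma(Y)\big)dW+\big(\F(X)-\F(Y)\big)dt\quad\text{on }[0,\tau].
$$
By (A3) there is $k\in L^p(B)$ such that both coefficients have norm at most $\kappa_t\|Z_t\|$, where $\kappa_t=2k(X_t)+2k(Y_t)$. Since $k^2\in L^{p/2}(B)\subset L^q(B)$, \eqref{kry} gives $\int_0^\tau\kappa_s^2\,ds<\infty$ a.s. Hence
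$$
\exp\Big(-\int_0^{t\wedge\tau}(2\kappa_s+\kappa_s^2)\,ds\Big)\|Z_{t\wedge\tau}\|^2
$$
is a nonnegative local supermartingale starting at $0$. It therefore vanishes, and so does $X-Y$.
\end{proof}

\begin{lemma}\label{lem:exist}
Equation \eqref{sde} has a weak solution up to $\tau_B$.
\end{lemma}
\begin{proof}
Apply (P1) to $\sigma$ composed with the nearest point projection onto $\overline B$. This gives $X$ solving \eqref{sde} with zero drift up to $\tau_B$. Put
$$
\theta_t=1_{\{t<\tau_B\}}(\sigma^{-1}\G)(X_t),\qquad N=\int_0^\cdot\langle\theta,dW\rangle,\qquad Z=e^{N-\langle N\rangle/2}.
$$
As $\|\sigma^{-1}\G\|^2\in L^q(B)$, \eqref{kry} for zero drift gives $\langle N\rangle_\infty<\infty$ a.s.

Let $S_k=\inf\{t:\langle N\rangle_t\ge k\}$. Then $\Q_k=Z_{S_k}\P$ is a probability measure. By Girsanov's theorem, under $\Q_k$ the process $X$ solves \eqref{sde} with drift $\G$ up to $\tau_B\wedge S_k$. So \eqref{kry} under $\Q_k$ gives
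$$
k\,\Q_k(S_k<\infty)\le\E_{\Q_k}\langle N\rangle_{S_k}\le C,
$$
with $C$ independent of $k$. Thus $\E Z_\infty\ge\Q_k(S_k=\infty)\to1$, and $Z_\infty\P$ is a probability measure equivalent to $\P$. Under it, $X$ solves \eqref{sde} up to $\tau_B$ with the Brownian motion $W-\int_0^\cdot\theta_s\,ds$.
\end{proof}

\begin{proposition}\label{prop:sol}
There is a Borel map $h$ such that $h(x,W)$ is a strong solution for every $x$, and every solution equals $h(X_0,W)$ a.s. The solutions form a strong Markov process, and $\tau_n<\zeta$ a.s.\ for all $n$.
\end{proposition}
\begin{proof}
Consider the stopped equation $dX=1_{\{t<\tau_n(X)\}}\big(\sigma(X)dW+\G(X)dt\big)$. From $x\notin B_n$ its only solution is constant. From $x\in B_n$ it has weak existence and pathwise uniqueness by Lemmas \ref{lem:exist} and \ref{lem:uniq}. Let $h_n$ be the map given by (P2).

A solution of the $(n+1)$-st equation stopped at $\tau_n$ solves the $n$-th. So the $h_n$ patch together to a map $h$, and every solution of \eqref{sde} equals $h(X_0,W)$. Each $\tau_n$ is finite by \eqref{kry}. By continuity, $\tau_n<\tau_{n+1}$ whenever $X_0\in B_{n+1}$, so $\tau_n<\zeta$.

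Let $S$ be a stopping time. Conditionally on $\{S<\zeta\}$, the process $X_{S+\cdot}$ is a solution driven by $W'=W_{S+\cdot}-W_S$, which is independent of $\mathcal F_S$. Hence $X_{S+\cdot}=h(X_S,W')$, which is the strong Markov property.
\end{proof}

The following lemma serves both for explosion and for transience.

\begin{lemma}\label{lem:escape}
Almost surely, if $\int_0^\zeta1_{B_n}(X_s)\,ds<\infty$ for all $n$, then $X_t\to\Delta$ as $t\uparrow\zeta$. In particular, the paths are continuous in $\R^d_\Delta$.
\end{lemma}
\begin{proof}
Let $u=G^{B_n}_01$, which is positive in $B_n$ by \eqref{rep}. Put $w=u^2$ in $B_n$ and $w=0$ elsewhere. Both $w$ and $\nabla w$ vanish on $\partial B_n$, so $w\in H^{2,p}(\R^d)$, and
$$
Lw=1_{B_n}\big(\langle A\nabla u,\nabla u\rangle-2u\big)
$$
is bounded. The variation of the drift of $w(X_t)$ and its quadratic variation are therefore at most a constant times the time spent in $B_n$. On the stated event, $w(X_t)$ thus converges as $t\uparrow\zeta$. The limit is $0$, because $w(X_{\tau_m})=0$ for $m\ge n$. Since $w$ is bounded away from $0$ on $B_{n-1}$, the path eventually stays outside $B_{n-1}$. The event contains $\{\zeta<\infty\}$, which gives the last assertion.
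\end{proof}

\subsection{Regularity, irreducibility and Krylov-type estimates}

\begin{lemma}\label{lem:kernel}
Let $K\subset\R^d$ be compact and let $J,J'$ be as in {\rm(A4)}. There are $C,\gamma$ such that
\begin{equation}\label{kernel}
\|P_\cdot f\|_{C^{\gamma;\gamma/2}(K\times J)}\le C\inf_{K\times J'}P_\cdot f
\end{equation}
for every Borel $f\ge0$ for which the right side is finite. Moreover, $\mu P_t\le\mu$.
\end{lemma}
\begin{proof}
Fix a ball $V\supset K$ and let $B_n\supset V$. By \eqref{rep}, the killed semigroup $P^n_tf(x)=\E_x[f(X_t);t<\tau_n]$ has resolvent $G^{B_n}_\alpha$. For $0\le f\in C_0(\R^d)$ and $\alpha>0$ put
$$
v(\cdot,t)=\alpha\,G^{B_n}_\alpha P^n_tf=\alpha e^{\alpha t}\int_t^\infty e^{-\alpha s}P^n_sf\,ds .
$$
The first expression shows that $v(\cdot,t)$ is bounded in $D_p(B_n)$ and that $Lv=\alpha(v-P^n_tf)$. The second shows that $v$ is Lipschitz in $t$, uniformly in $x$, with $\partial_tv=\alpha(v-P^n_tf)$. So $v$ is a continuous nonnegative solution of $\partial_tv=Lv$. It satisfies (A4) with constants independent of $\alpha$, $n$ and $f$. By Lemma \ref{lem:mu}(i), $\int_{B_n}v(\cdot,t)\,d\mu$ is nonincreasing in $t\ge0$.

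As $\alpha\to\infty$, $v\to P^n_tf$ boundedly and pointwise, because $t\mapsto P^n_tf(x)$ is right-continuous. As $n\to\infty$, $P^n_tf\uparrow P_tf$. Hence \eqref{kernel} and $\mu(P_tf)\le\mu(f)$ hold for this $f$.

Write $P_z=P_t(x,\cdot)$ for $z=(x,t)$. We have shown that for $z,z'\in K\times J$ and $z''\in K\times J'$ the inequalities
$$
P_z\le CP_{z''},\qquad P_z-P_{z'}\le C\,\delta(z,z')^\gamma P_{z''},\qquad\mu P_t\le\mu
$$
hold when tested against nonnegative functions in $C_0(\R^d)$. They are therefore inequalities between measures, and apply to all Borel $f\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
By Jensen's inequality and $\mu P_t\le\mu$, the operators $P_t$ and $\alpha R_\alpha$ contract $L^s(\mu)$. For $0\le f\in L^s(\mu)$ the function $P_tf$ is then finite a.e., so it is continuous by \eqref{kernel}. In particular $P_tf\equiv0$ if $f=0$ a.e., that is, $P_t(x,\cdot)\ll\mu$. To obtain \eqref{regP}, take $K=\overline V$, $J=[t_1,t_2]$ and a nondegenerate $J'\subset(t_2,t_3)$ in \eqref{kernel}, and bound the infimum by the mean over $V\times J'$.

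For \eqref{regR}, first let $g\ge0$ be bounded and $B_n\supset V$. The function $w=G^{B_n}_\alpha g-G^V_\alpha g$ satisfies $Lw=\alpha w$ in $V$, and $0\le w\le R_\alpha g$ by \eqref{rep}. Applying (A4) to $e^{\alpha t}w$ gives
$$
\|w\|_{C^{0,\gamma}(\overline U)}\le C\inf_Uw\le C\|R_\alpha g\|_{L^1(V,\mu)}.
$$
We may assume $\gamma\le1-d/p$. Add the second bound in \eqref{green} for $G^V_\alpha g$ and let $n\to\infty$. For unbounded $g$, apply the result to $g\wedge j$ and let $j\to\infty$.

It remains to identify the process. For $0\le f\in C_0(\R^d)$ we have $P_tf\to f$ pointwise as $t\to0$, and $\mu(P_tf)\le\mu(f)$. By Scheff\'e's lemma and density, $(P_t)$ is strongly continuous on $L^1(\mu)$. For such $f$, \eqref{rep} and Lemma \ref{lem:mu}(ii) give
$$
R_\alpha f=\lim_nG^{B_n}_\alpha f=\lim_n(\alpha-\overline L^{B_n})^{-1}f .
$$
So $(P_t)$ and $(T_t)$ have the same resolvent and coincide. Since $P_tf$ is continuous, $(P_t)$ is the transition function of $\M$, and the two processes have the same laws. If $\zeta=\infty$, then $W=\int_0^\cdot\sigma^{-1}(X)(dX-\G(X)dt)$ is a functional of the path, so $\M$ is itself a weak solution. The rest of (i) is Proposition \ref{prop:sol} and Lemma \ref{lem:escape}.
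\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
Suppose $P_t1_E(x)=0$. By \eqref{kernel}, $P_s1_E\equiv0$ for $0<s<t$, and then for all $s>0$ by the semigroup property. By \eqref{rep}, $G^B_11_E=0$ for every ball $B$. Since $G^B_1$ is injective, $E$ is null. Thus $P_t(x,\cdot)$ is equivalent to $\mu$, which also gives the last assertion of (iii).

Suppose $P_t1_E(x)=1$. Then the complement of $E$ is null and $P_{t/2}(P_{t/2}1)(x)=1$. Hence $P_{t/2}1=1$ a.e., and everywhere by continuity. The semigroup property gives $P_s1_E=P_s1\equiv1$ for all $s>0$.

For (iv), we have $\E_x\int_0^t|f|(X_s)ds\le e^tR_1|f|(x)$. Apply \eqref{regR}, H\"older's inequality on $V$, and $\|R_1|f|\|_{L^r(\mu)}\le\|f\|_{L^r(\mu)}$. The local assertion follows from \eqref{kry}.
\end{proof}

\subsection{Global properties}

\subsubsection{Non-explosion and moment inequalities}
\begin{proof}[Proof of Theorem \ref{main}(v)]
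(a) For $x\in B_n$, It\^o's formula gives
$$
\E_x\big[e^{-M(t\wedge\tau_n)}\varphi(X_{t\wedge\tau_n})\big]\le\varphi(x)+R_Mk(x).
$$
The right side is finite by (ii). So $\P_x(\tau_n\le t)\inf_{\partial B_n}\varphi$ is bounded in $n$, and $\zeta=\infty$ a.s. Fatou's lemma gives the moment bound.

(b) Let $y_n(t)=\E_x\sup_{s\le t\wedge\tau_n}\|X_s\|^m$, with $t\le T$ and $x$ in a fixed ball. We use Doob's $L^2$-inequality for the stochastic integral, together with $a\le1+a^2$ if $m=1$, and then the hypothesis and (iv):
$$
y_n(t)\le C\Big(1+\E_x\int_0^{t\wedge\tau_n}\big(\tr A+\|\G\|^m\big)(X_s)\,ds\Big)\le C'\Big(1+\int_0^ty_n(s)\,ds\Big).
$$
By Gronwall's lemma, $y_n(T)$ is bounded uniformly in $n$ and $x$. Since $n^m\P_x(\tau_n\le T)\le y_n(T)$, there is no explosion, and monotone convergence gives the bound.
\end{proof}

\begin{remark}\label{rem:mom}
The first moment inequality of \cite[Proposition 3.29]{LST} assumes
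$$
|\sigma_{ij}|\le|h_1|+M(\sqrt{\|x\|}+1),\qquad |g_i|\le|h_2|+M(\|x\|+1),
$$
with $h_1\in L^p(\mu)$, $h_2\in L^q(\mu)$ and $\G=(g_i)$. The second assumes that all these coefficients are at most $|h_1|+M(\|x\|+1)$. Since $2q<p$, we have $h_1^2\le1+h_1^21_{\{|h_1|>1\}}$ with the last term in $L^q(\mu)$. So these hypotheses imply (b) with $m=1$ and $m=2$, respectively, whichever factorization of $A$ they refer to. Krylov-type estimates with Lebesgue norms follow from (iv) and $\|f\|_{L^r(\mu)}\le(\sup_{\operatorname{supp}f}\rho)^{1/r}\|f\|_{L^r(dx)}$.
\end{remark}

\subsubsection{Transience and recurrence}
\begin{proof}[Proof of Theorem \ref{main}(vi)]
The $\tau_n$ are finite by \eqref{kry}, and {\bf(R)} and {\bf(T)} clearly exclude each other.

{\bf Step 1: If (R) fails, then (T) holds.} Let $Rf(x_0)<\infty$, where $f\ge0$ is not a.e.\ zero. We may assume $f\le1$. Let $K\ni x_0$ be compact. By \eqref{kernel},
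$$
\sup_KRP_1f=\sup_KP_1Rf\le CP_2Rf(x_0)\le CRf(x_0).
$$
The function $P_1f$ is continuous and strictly positive, so $1_K\le CP_1f$. Hence $R1_K$ is bounded on $K$. The strong Markov property at the first entry into $K$ bounds it everywhere.

For $g$ take $\sum_nc_n1_{B_n}$ with sufficiently small $c_n>0$. The time spent in each ball is a.s.\ finite, so $X_t\to\Delta$ by Lemma \ref{lem:escape}. Dominated convergence gives $P_tf\to0$.

{\bf Step 2: Consequences of (R).} Let $0\le u\le1$ be Borel with $P_1u\le u$. Then
$$
\int_0^TP_t(u-P_1u)\,dt=\int_0^1P_tu\,dt-\int_T^{T+1}P_tu\,dt\le1,
$$
so {\bf(R)} forces $u=P_1u$ a.e. For $u=1$, this and (iii) give $\zeta=\infty$.

Next let $U$ be open and nonempty, and let $u(x)=\P_x(X_t\in U\text{ for some }t\ge0)$. Then $P_nu(x)=\P_x(X_t\in U\text{ for some }t\ge n)\le u(x)$. Since $u=1$ on $U$, we get $P_1u(x_0)=1$ at some $x_0\in U$. By (iii), $u=1$ a.e., and so $P_nu\equiv1$ for all $n\ge1$. Thus $U$ is visited at arbitrarily large times.

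Finally, $\nu=\mu-\mu P_t$ is a nonnegative measure. Take $0\le f\in C_0(\R^d)$, $f\ne0$, and put $\bar f=\int_0^tP_sf\,ds$. A telescoping sum gives $\nu(Rf)=\sum_{j\ge0}\nu(P_{jt}\bar f)\le\mu(\bar f)<\infty$. As $Rf\equiv\infty$, we get $\nu=0$, so $\mu$ is invariant.

{\bf Step 3: The Lyapunov criterion.} Let $L\varphi\le0$ a.e.\ outside a closed ball $K$, and let $S$ be the first entry time into $K$. For $y\in B_n\setminus K$, It\^o's formula up to $S\wedge\tau_n$ gives $\P_y(\tau_n<S)\inf_{\partial B_n}\varphi\le\varphi(y)$. So $S<\zeta$ a.s.\ from every starting point. By the strong Markov property, $X$ returns to $K$ during $[\tau_n,\zeta)$ for every $n$. This is incompatible with {\bf(T)}.

{\bf Step 4: The volume growth criterion.} Assume {\bf(T)}. Fix $0\le f\in C_0(B_1)$, $f\ne0$, and let $b=\sup Rf<\infty$. Put $v=v_1+v_2$ and
$$
\chi(x)=\frac1{a_n}\int_{(\|x\|\vee1)\wedge n}^n\frac{r\,dr}{v(r)},\qquad u=G^{B_{n+1}}_0f,\qquad w=\ln(1+u).
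$$
Then $\chi$ is Lipschitz, equals $1$ on $B_1$ and vanishes outside $B_n$. By \eqref{rep}, $0\le u\le b$. The chain rule gives
$$
-Lw=\frac f{1+u}+\frac12\langle A\nabla w,\nabla w\rangle .
$$
On the other hand, \eqref{div}, and \eqref{inv} applied to $\chi^2w$, give
$$
-\int\chi^2Lw\,d\mu=\int\chi\langle A\nabla w,\nabla\chi\rangle\,d\mu+2\int\chi w\langle\B,\nabla\chi\rangle\,d\mu .
$$
Since $2\chi\langle A\nabla w,\nabla\chi\rangle\le\chi^2\langle A\nabla w,\nabla w\rangle+\langle A\nabla\chi,\nabla\chi\rangle$, we obtain
\begin{equation}\label{vol}
\frac{\mu(f)}{1+b}\le\frac12\int\langle A\nabla\chi,\nabla\chi\rangle\,d\mu+2\ln(1+b)\int|\langle\B,\nabla\chi\rangle|\,d\mu .
\end{equation}
Now $\nabla\chi=-x/(a_nv(\|x\|))$ for $1<\|x\|<n$. Using $dv_1\le dv$ and an integration by parts in the first line, and $v\ge v_1(1)+v_2$ in the second,
\begin{align*}
\int\langle A\nabla\chi,\nabla\chi\rangle\,d\mu&=\frac1{a_n^2}\int_1^n\frac{r^2}{v^2}\,dv_1\le\frac1{a_n^2}\Big(\frac1{v(1)}+2a_n\Big),\\
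\int|\langle\B,\nabla\chi\rangle|\,d\mu&=\frac1{a_n}\int_1^n\frac{dv_2}v\le\frac1{a_n}\ln\Big(1+\frac{v_2(n)}{v_1(1)}\Big).
\end{align*}
Both tend to $0$, contradicting \eqref{vol}. So {\bf(R)} holds. The drift $2\beta-\G$ satisfies {\bf (c)} and \eqref{mu} with the same $\mu$ and only changes the sign of $\B$. Hence the same proof applies to $(T_t')$.
\end{proof}

\subsubsection{Long time behavior}
\begin{proof}[Proof of Theorem \ref{main}(vii)]
Let $\pi$ be any invariant probability measure. By (iii) it is equivalent to $\mu$. Also $\pi(P_11)=1$, so (iii) gives $\zeta=\infty$.

{\bf Step 1: Convergence.} Let $f$ be bounded with $\pi(f)=0$. By invariance, $\pi(|P_tf|)$ decreases to a limit $\ell$. By \eqref{kernel}, the functions $P_tf=P_1(P_{t-1}f)$, $t\ge1$, are locally equicontinuous. Let $g$ be a locally uniform limit of $P_{t_j}f$ with $t_j\to\infty$. Then $P_{t_j+1}f\to P_1g$ boundedly and pointwise, so
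$$
\pi(|P_1g|)=\ell=\pi(|g|)=\pi(P_1|g|).
$$
Thus $|P_1g(x)|=P_1|g|(x)$ at some point $x$. By (iii), $g$ does not change sign. Since $\pi(g)=0$, we get $g\equiv0$. Consequently $P_tf\to\pi(f)$ pointwise for every bounded Borel $f$.

{\bf Step 2: Uniqueness.} Let $\kappa\ne0$ be $\sigma$-finite and sub-invariant. By Fatou's lemma,
$$
\kappa(E)\ge\liminf_{t\to\infty}\kappa(P_t1_E)\ge\kappa(\R^d)\,\pi(E).
$$
Choosing $E$ with $\kappa(E)<\infty$ and $\pi(E)>0$ shows that $\kappa$ is finite. The measures $\kappa$ and $\kappa(\R^d)\pi$ are ordered and have the same total mass, so they are equal. In particular $\mu=\mu(\R^d)\pi$. Convergence in $L^s(\mu)$ now follows from Step 1 by dominated convergence and density.

{\bf Step 3: Returns.} Let $\Lambda=\{X_{t_n}\in E\text{ infinitely often}\}$. For each $s$, the reverse Fatou lemma and Step 1 give
$$
\P_x(\Lambda\mid\mathcal F_s)\ge\limsup_nP_{t_n-s}1_E(X_s)=\pi(E).
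$$
As $s\to\infty$, L\'evy's zero-one law gives $1_\Lambda\ge\pi(E)>0$ a.s. Taking $E=B_1$ rules out {\bf(T)}.

{\bf Step 4: The Lyapunov criterion.} Let $L\varphi\le-c$ a.e.\ outside a ball. Then $k=(L\varphi+c)^+$ is $\mu$-integrable. Let $\psi\in C^2([0,\infty))$ be concave, with $\psi(s)=s$ on $[0,1]$ and $\psi$ constant on $[2,\infty)$. The function $N\psi(\varphi/N)$ is constant outside a compact set, so \eqref{inv} gives
$$
0=\int L\big(N\psi(\varphi/N)\big)\,d\mu\le\int\psi'(\varphi/N)\,L\varphi\,d\mu\le-c\,\mu(\{\varphi\le N\})+\mu(k).
$$
Letting $N\to\infty$ shows that $\mu$ is finite. By (vi), {\bf(R)} holds and $\mu$ is invariant.
\end{proof}

\begin{remark}\label{rem:explicit}
Since $Rf$ is a version of $\int_0^\infty T_tf\,dt$, case {\bf(R)} implies recurrence both of $(T_t)$ and of the paths in the sense of \cite{LST}, and case {\bf(T)} implies transience in both senses. Recurrence and transience exclude each other in each sense, so the analytic and probabilistic notions are equivalent.

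A function $g\ge0$ that tends to infinity and is $C^2$ only outside a ball becomes a Lyapunov function after multiplication by a smooth cutoff. This does not affect inequalities required outside a ball. Put
$$
\Gamma(x)=-\frac{\langle A(x)x,x\rangle}{\|x\|^2}+\frac12\tr A(x)+\langle\G(x),x\rangle .
$$
Then $L(\ln\|x\|^2+2)=2\Gamma/\|x\|^2$ and $L\|x\|^2=\tr A+2\langle\G,x\rangle$. This gives the following criteria, each required a.e.\ outside a ball with some $M>0$:
\begin{itemize}
\item $\Gamma\le M\|x\|^2(\ln\|x\|+1)$ implies non-explosion, by (v)(a) with $k=(L\varphi-M\varphi)^+$;
\item $\Gamma\le0$ implies recurrence;
\item $\Gamma\le-M\|x\|^2$, or $\frac12\tr A+\langle\G,x\rangle\le-M$, implies the conclusions of (vii).
\end{itemize}
If $d=2$ and $A$ has eigenvalues $\Psi_1,\Psi_2$, then $\Gamma\le\frac12|\Psi_1-\Psi_2|+\langle\G,x\rangle$. This yields the planar criteria of \cite{LST}.
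\end{remark}

\subsection{Comments and references to related literature}
Removing a drift by a change of variables is Zvonkin's idea \cite{Zv}. Its combination with occupation time estimates and the maximal function inequality (A3) is the method of Zhang \cite{Zh}. Elliptic transformations that remove only part of the drift appear in Xie and Zhang \cite{XZ}, and a parabolic version in Galeati \cite{Ga}. Hu and Shi \cite{HS} work on bounded domains with a parabolic Dirichlet problem. The usual way to make the gradient of the transformation small is to use a short time interval or a large resolvent parameter. In Lemma \ref{lem:uniq} it is small because smooth fields are dense in $L^p(B)$, so the bounded inverse of Lemma \ref{lem:green} is enough.

Short uniqueness proofs were given by Fedrizzi and Flandoli \cite{FF} for constant $\sigma$ and by von der L\"uhe \cite{vdL} for variable $\sigma$. For time-independent coefficients the latter needs $p>2d$. The exponential weight in Lemma \ref{lem:uniq} is used in both papers.

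Estimates like \eqref{kry} and It\^o's formula for Sobolev functions go back to Krylov \cite{Kr}. Here the H\"older continuity of $A$ lets us start from a classical solution. The stopping argument in Lemma \ref{lem:exist} is standard; see \cite{LS}. Deriving regularity and irreducibility from \cite{AS} is the idea of \cite{LT,LST}, where it is applied to $\rho T_tf$. We apply it to the killed semigroup.

The dichotomy in (vi) is classical in potential theory \cite{Ge}, and the Lyapunov arguments are those of Khasminskii \cite{Kh}. The volume growth criterion, and its proof by radial cutoffs, are due to Gim and Trutnau \cite{GT}. The criterion for finiteness of $\mu$ is from \cite{BRS}. The convergence in (vii) is Doob's theorem; see \cite{GN} for a general version. We proved it by the familiar combination of compactness and strict $L^1$-contraction.

\section{Conclusion and outlook}\label{sec:out}
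Under {\bf (c)}, the main theorem of \cite{LST} follows from the Dirichlet problem on a ball and the parabolic Harnack inequality. The measure $\mu$ plays no part in the construction of the solution, so the law of $\M$ does not depend on the choice of $\mu$, with or without explosion.

Outside their main theorem, Lee, Stannat and Trutnau also construct weak solutions under weaker assumptions, which allow $A\in H^{1,2}_{loc}\cap C$, and they study $L^1$-uniqueness. We have not reproved those results. Under the weaker assumptions the Dirichlet problem need not have solutions in $H^{2,p}$, and the present argument does not apply as it stands.

\subsection*{Notations and conventions}
$B_r$ is the open ball of radius $r$ about the origin, and $\R^d_\Delta$ is the one-point compactification of $\R^d$. Functions vanish at $\Delta$ and are taken continuous whenever they have a continuous version. A Borel version of $\G$ is fixed. Filtrations satisfy the usual conditions. The norm $\|\cdot\|$ is Euclidean for vectors and Hilbert--Schmidt for matrices. The subscript in $C_0$ means compact support. We write $(\nabla A)_i=\sum_j\partial_ja_{ij}$, $\nu(f)=\int f\,d\nu$ and $(\nu P_t)(f)=\nu(P_tf)$. A measure $\nu$ is sub-invariant if $\nu P_t\le\nu$ for all $t$, and invariant if equality holds. The norm of $C^{\gamma;\gamma/2}$ is the supremum norm plus the $\gamma$-H\"older seminorm for the distance $\delta((x,t),(y,s))=\|x-y\|+|t-s|^{1/2}$. Constants $C$ may change from line to line.

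\end{document}
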